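\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\out}{\operatorname{out}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vE}{\vec{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Local algorithms for the maximum flow and minimum cut\\
by simultaneous augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cs\'oka and Pongr\'acz that, in
bounded-degree networks with many sources and targets, a nearly maximum flow and
a nearly minimum fractional cut can be computed by deterministic local algorithms.
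Our algorithm repeats one step: it augments along all short paths at once, each by
a fixed fraction of its residual capacity. A single inequality shows that both the
flow and the cut are nearly optimal. The proof uses no randomness, no ordering of
the paths and no flow decomposition, and it carries over to unimodular random flow
networks.
\end{abstract}

\section{Introduction}

A deterministic local algorithm labels the vertices or edges of a graph, computing
each label from the isomorphism type of a ball of fixed radius around the object
being labeled. A random local algorithm can also read independent random seeds
placed at the vertices of that ball. A mixed local algorithm reads instead one
random seed shared by the whole graph. The study of such algorithms goes back to
Angluin~\cite{Angluin}, Linial~\cite{Linial}, and Naor and Stockmeyer~\cite{NaSt};
Suomela~\cite{Suomela} surveys the field.

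Cs\'oka and Pongr\'acz~\cite{CsP} proved that in networks of bounded degree,
deterministic local algorithms can approximate the maximum flow and the minimum
fractional cut with an arbitrarily small normalized error. Their proof runs the
shortest augmenting path algorithm with ties broken in a random order, in the
spirit of the matching algorithm of Nguyen and Onak~\cite{NgOn}. It shows that long
chains of dependent augmentations are unlikely, and truncates them. Two coupling
arguments show that the truncated algorithm is local and close to the original one,
and taking the expectation removes the randomness. The cut is then obtained by a
separate argument.

The purpose of this paper is to give a simpler proof. Since flows form a convex
set, augmenting paths need not take turns. If each edge lies on at most $D$ short
paths, then all of these paths can be augmented at the same time, each by a $1/D$
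fraction of its residual capacity. This step is deterministic and visibly local. We
show that whenever it gains little, the bottleneck edges of the short paths define
a fractional cut whose value is close to that of the current flow. The gains add up
to at most the total capacity, so the average gain over many steps is small, and
the theorem follows. The argument gives an explicit radius, and it needs no bound on
the capacities, either for the flow or for the cut.

The ingredients have precedents. Our step is a uniform version of the ``safe''
algorithm of Papadimitriou and Yannakakis~\cite{PaYa} for packing programs, applied
to the short paths of the residual network. Khuller, Vishkin and Young~\cite{KVY}
iterate a similar step to approximate vertex covers. Comparing the gain of a round
of short augmentations with the remaining error is familiar from matching
algorithms, such as that of Pettie and Sanders~\cite{PeSa}. Cutting along the
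distance layers of a residual graph is classical~\cite{EvTa}, and it is also how
the fractional cut is built in~\cite{CsP}. What we add is the observation that
these ideas fit together into a complete proof of about a page. Other approaches to
flows along short paths are the general packing scheme of Kuhn, Moscibroda and
Wattenhofer~\cite{KMW} and the multiplicative weights algorithm of Haeupler,
Hershkowitz and Saranurak~\cite{HHS}. Both give multiplicative approximations, at
the price of a longer analysis. We use no result from any of these papers.

We also recover the random local algorithm for integer flows and the mixed local
algorithm for cuts from~\cite{CsP}. The last section treats unimodular random flow
networks.

\section{Model and results}

We work in the model of~\cite{CsP}. Fix a degree bound $d \ge 1$. A
\emph{network} $N$ is a finite graph with degrees at most $d$, together with a
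partition of its vertex set $V$ into sources $S$, regular vertices $R$ and targets
$T$, and a capacity function $c \colon \vE \to [0,\infty)$. Here $\vE$ contains
both orientations of every edge, and the reverse of $e=(a,b)$ is $-e=(b,a)$. Edges
and paths are always directed. We write $n=|V|$ and
$\capp(N)=\sum_{e\in\vE}c(e)$. For a vertex or a set of vertices $A$, we let
$\out(A)$ be the set of edges leaving $A$.

The \emph{net outflow} of a function $f\colon\vE\to\R$ at a vertex $v$ is
$\sum_{e\in\out(v)}f(e)$. We call $f$ a \emph{flow} if $f(-e)=-f(e)$ and
$f(e)\le c(e)$ for every edge $e$, and the net outflow is zero at every regular
vertex. Its \emph{value} is
\[
\|f\|=\sum_{e\in\out(S)}f(e)\le\capp(N).
\]
The edges inside $S$ cancel in pairs, so $\|f\|$ is also the sum of the net
outflows at the sources. We denote a flow of maximum value by $f^*$.

A \emph{fractional cut} is a function $X\colon V\to[0,1]$ that equals $0$ on $S$
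and $1$ on $T$. Its \emph{value} is
\[
\|X\|=\sum_{e\in\vE}c(e)\,\nabla X(e),
\qquad\text{where}\qquad
\nabla X(a,b)=\max\big(0,\ X(b)-X(a)\big).
\]
Note that $\|X\|$ is a convex function of $X$. A \emph{cut} is a fractional cut
with values in $\{0,1\}$.

\subsection{Local flow and local cut algorithms}

For a vertex $v$, let $B_r(v)$ be the subnetwork induced by the vertices within
distance $r$ of $v$, rooted at $v$. Define $B_r(e)$ in the same way for an edge
$e$. A \emph{local flow algorithm} $F$ of radius $r$ assigns to each edge $e$ a
number that depends only on the isomorphism type of $B_r(e)$, in such a way that
the resulting function $F(N)$ is a flow in every network $N$. \emph{Local cut
algorithms} and \emph{local fractional cut algorithms} are defined likewise, using
$B_r(v)$.

The following statement contains Theorem~1 and Proposition~3 of~\cite{CsP}.

\begin{Theorem}\label{main}
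For every $\eps>0$ there are a local flow algorithm $F$ and a local fractional cut
algorithm $\tilde C$ such that every network $N$ satisfies
\begin{equation}\label{gap}
\|\tilde C(N)\|-\|F(N)\|\le\eps\capp(N).
\end{equation}
Consequently,
\begin{equation}\label{opt}
\|F(N)\|\ge\|f^*\|-\eps\capp(N)
\qquad\text{and}\qquad
\|\tilde C(N)\|\le\|f^*\|+\eps\capp(N).
\end{equation}
Both algorithms have radius at most $\ell^5d^\ell+\ell$, where
$\ell=\lceil 2/\eps\rceil$.
\end{Theorem}

The next two statements contain Corollary~2 and Theorem~4 of~\cite{CsP}.

\begin{Corollary}\label{integer}
For every $\eps>0$ there is a random local algorithm that, in every network $N$
with integer capacities, outputs an integer flow of expected value at least
$\|f^*\|-\eps\capp(N)$.
\end{Corollary}

\begin{Corollary}\label{cut}
For every $\eps>0$ there is a probability distribution on local cut algorithms $C$
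of a common radius such that $\E\|C(N)\|\le\|f^*\|+\eps\capp(N)$ for every network
$N$.
\end{Corollary}

If the average capacity of an edge is at most $M$, then $\capp(N)\le Mdn$. Using
$\eps/(Md)$ in place of $\eps$ then turns each of the error terms above into
$\eps n$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}

We begin with weak duality, in a form that keeps track of the gap.

\begin{Lemma}\label{duality}
For every flow $f$ and every fractional cut $X$,
\[
\|X\|-\|f\|=\sum_{e\in\vE}\big(c(e)-f(e)\big)\nabla X(e)\ \ge\ 0.
\]
\end{Lemma}

\begin{proof}
The function $1-X$ equals $1$ on $S$ and $0$ on $T$, and the net outflow of $f$
vanishes on $R$. Hence $\|f\|=\sum_{(a,b)\in\vE}f(a,b)\big(1-X(a)\big)$, and so
\[
\|f\|-\sum_{e\in\vE}f(e)\nabla X(e)
=\sum_{(a,b)\in\vE}f(a,b)\Big(1-\max\big(X(a),X(b)\big)\Big).
\]
The right side is zero, because the terms of $(a,b)$ and $(b,a)$ cancel.
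\end{proof}

Let $\ell=\lceil 2/\eps\rceil$. A \textbf{short path} is a path from $S$ to $T$ with
at most $\ell$ edges and no repeated vertices. This notion does not depend on the
capacities or on any flow. A given edge lies on at most $jd^{j-1}$ paths with $j$
edges, and hence on at most
\[
D=\ell^2d^\ell
\]
short paths. For a short path $u$, let $\chi_u$ be $1$ on the edges of $u$, $-1$ on
their reverses, and $0$ elsewhere. For a flow $f$, put
\[
\capp(u,f)=\min_{e\in u}\big(c(e)-f(e)\big)\ge0,
\qquad
\Phi(f)=\sum_u\capp(u,f),
\]
where $u$ runs over all short paths. One step of our algorithm replaces $f$ by
\begin{equation}\label{step}
f^+=f+\frac1D\sum_u\capp(u,f)\,\chi_u .
\end{equation}

\begin{Lemma}\label{augment}
If $f$ is a flow, then $f^+$ is a flow, and $\|f^+\|=\|f\|+\Phi(f)/D$.
\end{Lemma}

\begin{proof}
Each $\chi_u$ is antisymmetric. Its net outflow is $1$ at the first vertex of $u$,
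$-1$ at the last, and $0$ elsewhere. This gives everything except the capacity
constraint. For an edge $e$, only the short paths through $e$ make a positive
contribution to $f^+(e)-f(e)$. There are at most $D$ of them, and each contributes
at most $\big(c(e)-f(e)\big)/D$. Thus $f^+(e)\le c(e)$.
\end{proof}

Call an edge $e$ a \textbf{bottleneck} of $f$ if $c(e)-f(e)=\capp(u,f)$ for some
short path $u$ through $e$. Let $\dist(v)$ be the least number of edges in a path
from $S$ to $v$ that uses no bottleneck, with $\dist(v)=\infty$ if no such path
exists. Define
\[
X_f(v)=\min\big(1,\ \dist(v)/\ell\big).
\]

\begin{Lemma}\label{certificate}
If $f$ is a flow, then $X_f$ is a fractional cut, and
\[
\|X_f\|-\|f\|\le\ell\,\Phi(f)+\frac{\capp(N)}{\ell}.
\]
\end{Lemma}

\begin{proof}
Clearly $X_f=0$ on $S$. Every short path contains a bottleneck, so $\dist>\ell$ and
$X_f=1$ on $T$.

We split the sum in Lemma~\ref{duality} into two parts. On the bottlenecks we use
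$\nabla X_f\le1$. Charge each bottleneck $e$ to a short path $u$ through $e$ with
$c(e)-f(e)=\capp(u,f)$. No path is charged more than $\ell$ times, so the
bottlenecks contribute at most $\ell\,\Phi(f)$.

If $(a,b)$ is not a bottleneck, then $\dist(b)\le\dist(a)+1$, so
$\nabla X_f(a,b)\le1/\ell$. These edges therefore contribute at most
$\frac1\ell\sum_{e\in\vE}\big(c(e)-f(e)\big)$. This equals $\capp(N)/\ell$, since
$f$ is antisymmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_0=0$, $f_{i+1}=f_i^+$ and $k=\ell^2D$. We set
\[
F(N)=f_k,\qquad \tilde C(N)=\frac1k\sum_{i=0}^{k-1}X_{f_i}.
\]
These are a flow and a fractional cut by Lemmas~\ref{augment}
and~\ref{certificate}. The same lemmas show that, for $i<k$, we have
$\|f_i\|\le\|f_k\|$ and
\[
\|X_{f_i}\|-\|f_k\|\le\ell D\big(\|f_{i+1}\|-\|f_i\|\big)+\frac{\capp(N)}{\ell}.
\]
Average over $i=0,\dots,k-1$. The right side telescopes, and by convexity we get
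\[
\|\tilde C(N)\|-\|F(N)\|
\le\frac{\ell D}{k}\,\|f_k\|+\frac{\capp(N)}{\ell}
\le\frac{2\capp(N)}{\ell}\le\eps\capp(N).
\]
This is~\eqref{gap}. Since $\|F(N)\|\le\|f^*\|\le\|\tilde C(N)\|$ by
Lemma~\ref{duality}, we also obtain~\eqref{opt}.

It remains to check locality. The definitions of $f^+$ and $X_f$ involve no
choices, so they commute with isomorphisms. The short paths through $e$ or $-e$ lie
in $B_\ell(e)$. Thus, by~\eqref{step} and induction, $f_i(e)$ is determined by
$B_{i\ell}(e)$. The number $X_f(v)$ depends on which edges of $B_\ell(v)$ are
bottlenecks, and this can be read off from $B_{2\ell}(v)$ and the values of $f$
there. Hence $X_{f_i}(v)$ is determined by $B_{(i+2)\ell}(v)$. The radius
$(k+1)\ell=\ell^5d^\ell+\ell$ therefore suffices for both algorithms.
\end{proof}

\subsection{Proof of Corollaries~\ref{integer} and~\ref{cut}}

For integer flows we augment fully along a random set of disjoint short paths,
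selected as in Luby's algorithm~\cite{Luby}.

\begin{proof}[Proof of Corollary~\ref{integer}]
In each round, every short path receives a fresh independent uniform label from
$[0,1]$. Such labels can be produced locally from seeds at the vertices. Indeed,
split each seed into a sequence of independent uniform numbers. The first terms are
almost surely distinct, so a source can use them to order the short paths starting
at it lexicographically. It then hands out its remaining terms to these paths as
labels.

Select a short path if its label is smaller than the label of every other short
path sharing a directed edge with it. Starting from $g_0=0$, let
\[
g_{i+1}=g_i+\sum_{u\text{ selected in round }i}\capp(u,g_i)\,\chi_u .
\]
Each edge lies on at most one selected path, so every $g_i$ is an integer flow. A
round looks only a bounded distance away, so any fixed number of rounds gives a
random local algorithm.

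At most $\ell D$ short paths, including $u$, share an edge with $u$. So $u$ is
selected with probability at least $1/(\ell D)$, independently of $g_i$. This gives
$\E\,\Phi(g_i)\le\ell D\big(\E\|g_{i+1}\|-\E\|g_i\|\big)$. Let $m=\ell^3D$. For
$i<m$ we have $\|g_i\|\le\|g_m\|$, so Lemmas~\ref{duality} and~\ref{certificate}
yield
\[
\|f^*\|-\E\|g_m\|\le\ell^2D\big(\E\|g_{i+1}\|-\E\|g_i\|\big)+\frac{\capp(N)}{\ell}.
\]
Averaging over $i<m$, we obtain
$\|f^*\|-\E\|g_m\|\le2\capp(N)/\ell\le\eps\capp(N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cut}]
We use the standard threshold rounding, as in~\cite{CsP}. Let $X=\tilde C(N)$ and
choose $\theta\in(0,1)$ uniformly. Let $C(N)$ be the indicator function of
$\{v : X(v)\ge\theta\}$. For each fixed $\theta$ this is a local cut algorithm. An
edge $(a,b)$ contributes its capacity to $\|C(N)\|$ exactly when
$X(a)<\theta\le X(b)$, which has probability $\nabla X(a,b)$. Hence
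$\E\|C(N)\|=\|X\|$, and~\eqref{opt} applies.
\end{proof}

\section{Unimodular random flow networks}

We now allow infinite networks, still with degrees at most $d$. A random connected
network $N$ with a root $o$ is \emph{unimodular}~\cite{AlLy} if it satisfies the
Mass Transport Principle
\[
\E\sum_{v\in V}\mu(N,o,v)=\E\sum_{v\in V}\mu(N,v,o)
\]
for every nonnegative Borel function $\mu$ of the isomorphism type of a network
with two roots. Flows and fractional cuts are now required to be Borel functions of
the isomorphism type of the network rooted at the given edge or vertex. For such a
function $h$ on the edges, write $\langle h\rangle=\E\sum_{e\in\out(o)}h(e)$. The
total capacity and the values are replaced by their averages per vertex:
\[
\capp(N)=\langle c\rangle,\qquad
\|f\|=\E\Big(\mathbf 1_{\{o\in S\}}\sum_{e\in\out(o)}f(e)\Big),\qquad
\|X\|=\langle c\,\nabla X\rangle .
\]

For bounded capacities, the next statement was obtained in~\cite{CsP}.
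Lov\'asz~\cite{Lovasz} proved a Maximum Flow Minimum Cut Theorem for general
measurable spaces by functional analytic methods.

\begin{Theorem}
The algorithms of Theorem~\ref{main} satisfy~\eqref{gap} in every unimodular random
flow network with $\langle c\rangle<\infty$. In such a network, the supremum of the
flow values, the infimum of the fractional cut values and the infimum of the cut
values are equal.
\end{Theorem}

\begin{proof}
The functions $f_i$ and $X_{f_i}$ are given by the same local formulas, so they are
Borel. We repeat the proof of Theorem~\ref{main}, with $\langle\cdot\rangle$ in
place of sums over edges and with
\[
\Phi(f)=\E\sum_{u\text{ starts at }o}\capp(u,f).
\]
Lemma~\ref{augment} holds as before, by comparing net outflows at the root. Only
two steps of the proof rearrange a sum over the whole network.

First, Lemmas~\ref{duality} and~\ref{certificate} use that an antisymmetric
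function sums to zero. Both functions to which this is applied are bounded in
absolute value by $c(e)+c(-e)$, so they are integrable. The Mass Transport
Principle, applied to the positive and negative parts, shows that
$\langle h\rangle$ is unchanged when $h$ is replaced by $e\mapsto h(-e)$. Hence
$\langle h\rangle=0$ for every integrable antisymmetric $h$.

Second, Lemma~\ref{certificate} charges bottlenecks to paths. Let each short path
$u$ send mass $\capp(u,f)$ from its first vertex to the tail of each of its edges.
The expected mass sent by the root is at most $\ell\,\Phi(f)$. The mass received by
the root is at least the sum of $c(e)-f(e)$ over the bottlenecks $e\in\out(o)$. The
Mass Transport Principle gives the required bound.

The three lemmas therefore hold, and the telescoping argument gives~\eqref{gap}.
As $\eps$ is arbitrary, Lemma~\ref{duality} and~\eqref{gap} show that the supremum
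over flows equals the infimum over fractional cuts. By the rounding in the proof of
Corollary~\ref{cut}, the value of a fractional cut is an average of values of cuts.
So the two infima agree.
\end{proof}

\end{document}
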